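\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\hx}{\mathrm{HXPath}_{=}}
\newcommand{\HXP}{\mathsf{HXP}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\da}{\mathsf{a}}
\newcommand{\db}{\mathsf{b}}
\newcommand{\dbb}{\bar{\mathsf{b}}}
\newcommand{\cmp}{\bowtie}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\tr}[1]{\xrightarrow{#1}}
\newcommand{\ct}{\mathfrak{C}_{tree}}
\newcommand{\Exp}{\textnormal{\textsc{ExpTime}}}

\title{Axiomatizing Hybrid XPath with Data and Transitive Closure}
\author{Claude}
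\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Areces and Fervari axiomatized hybrid XPath with data comparisons, and
conjectured that a complete system also exists in the presence of
reflexive-transitive closure. In this paper we prove the conjecture. Their
system, extended with the iteration axioms of Propositional Dynamic Logic, is
complete over the class of all data models, although the logic lacks the finite
model property. The result also holds with backward navigation and with
iteration of arbitrary paths. Their question about trees has the opposite
answer: validity over data trees is $\Pi^0_1$-complete, so no finitary
axiomatization exists. We show that one infinitary rule gives completeness over
trees, and strong completeness for all extensions with pure axioms and
existential saturation rules. Finally, we prove that satisfiability over all
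data models is \Exp-complete for the full language.
\end{abstract}

\section{XPath as a Dynamic Logic with Data Tests}

An XPath query selects nodes of an XML document, or of a graph database, by
describing the paths that lead to them. Its navigational part is close to
Propositional Dynamic Logic (PDL)~\cite{HKT00}. Joins are expressed by
\emph{data tests}: $\tup{\alpha=\beta}$ says that some $\alpha$-path and some
$\beta$-path from the current node end in nodes with equal data, and
$\tup{\alpha\neq\beta}$ says the same for different data.

Areces and Fervari~\cite{AF21} study the logic $\hx$, which combines data tests
with nominals and with jumps $@_i$ to named nodes. Their main theorem says that
a Hilbert system $\HXP$ is strongly complete for $\hx$, and remains so when pure
axioms and existential saturation rules are added. The theorem is confined to
first-order definable navigation. It therefore excludes the descendant axis
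$\da^*$, one of the basic constructs of XPath. In~\cite[Section~6]{AF21} they
conjecture that the theory of PDL can be adapted to give a weakly complete
system for the language $\hx(*)$ with $\da^*$, over all models. They also leave
open the axiomatization of $\hx(*)$ over trees, and the complexity of
satisfiability with transitive closure or backward navigation.

The usual completeness proof for PDL produces a finite model of each consistent
formula. This cannot work here, because
\[
[\da^*]\bigl(\tup{\da}\top\wedge\neg\tup{\epsilon=\da\da^*}\bigr)
\]
is satisfiable, and forces an infinite path with pairwise different data.

\paragraph{Contribution.}
We consider four languages: $\hx(*)$, and its extensions with backward
navigation, with iteration of arbitrary paths, and with both. All of them allow
any number of accessibility relations, data equalities and nominals. Our results
are the following.
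\begin{itemize}
\item For each of the four languages, $\HXP$ with the axioms of PDL is complete
over all models (Theorem~\ref{th:complete}). This proves the conjecture.
Derivations stay inside the language under consideration.
\item Over trees, validity for $\hx(*)$ is $\Pi^0_1$-complete, and none of the
four languages has a finitary axiomatization (Theorem~\ref{th:trees}). Hence
finitary completeness does not carry over to pure extensions
(Corollary~\ref{cor:nopure}).
\item With an $\omega$-rule, the general strong completeness theorem
of~\cite{AF21} extends to the four languages (Theorem~\ref{th:omega}). This also
axiomatizes $\hx(*)$ over trees.
\item Satisfiability over all models is \Exp-complete for the four languages,
and for the star-free language $\hx(-)$ with backward navigation
(Theorem~\ref{th:exp}). For the latter, the bound stated in~\cite{AF21} is
\textsc{NExpTime}.
\end{itemize}
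The first result takes most of the work. A Henkin construction only gives a
\emph{weak model}, in which $\alpha^*$ satisfies induction but may relate points
that no finite path connects. We replace such connections by finite paths made
of fresh nodes. We then show that the data equalities which this forces
contradict no formula.

\paragraph{Related Work.}
Later work on $\hx$ has produced sequent calculi~\cite{ACDF25}, and tableaux
showing \textsc{PSpace}-completeness over all models and over
trees~\cite{ACF25}. Both concern forward navigation without iteration. The
equational system of~\cite{ADFF17} treats the child axis only. The calculus
of~\cite{BLS16} has a descendant modality over finite data trees, but can only
compare the current node with a descendant. We know of no earlier complete system
that combines iteration with unrestricted data tests. Without nominals and over
finite data trees, downward XPath is \Exp-complete~\cite{Fig12} and vertical
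XPath is decidable~\cite{FS17}.

Several of our tools are known. The Henkin construction is that
of~\cite{BtC06,AF21}. Lemma~\ref{lem:chain} is a form of the argument of Kozen and
Parikh~\cite{KP81}, and PDL with nominals was axiomatized in~\cite{PT91}. Our
sketches are a variant of the cactus models of PDL with loops, a logic that is
itself in \Exp~\cite{Dan84,GLL09}. We summarize two-way runs as
in~\cite{She59}, eliminate types as in~\cite{Pra79}, and fix the description of
the named nodes in advance as in~\cite{SV01}. The use of an $\omega$-rule is
standard~\cite{PT91,KRV06}. The encoding of counters in
Section~\ref{sec:trees} adapts those of~\cite{DL09,FS09}.

\paragraph{Organization.}
Section~\ref{sec:prelim} defines the languages, their models and their weak
models. Section~\ref{sec:ax} presents the axiomatic system and proves
completeness. Section~\ref{sec:trees} deals with trees, and
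Section~\ref{sec:dec} with complexity. Section~\ref{sec:final} discusses what
remains open.

\section{Hybrid XPath with Data and Iteration}\label{sec:prelim}

\subsection{Syntax and Semantics}

Fix disjoint, non-empty, countable sets $\mathsf{Prop}$, $\mathsf{Nom}$,
$\mathsf{Mod}$ and $\mathsf{Eq}$ of propositional symbols, nominals, modal symbols
and equality symbols, with $\mathsf{Nom}$ infinite. A \emph{direction} $\db$ is
$\da$ or $\da^-$ for some $\da\in\mathsf{Mod}$, and $\dbb$ is the opposite
direction.

\begin{definition}[Syntax]
The \emph{paths} and \emph{formulas} of $\hx(-,\reg)$ are given by
\begin{align*}
\alpha,\beta&::=\db\mid @_i\mid[\varphi]\mid\alpha\beta\mid\alpha\cup\beta
 \mid\alpha^*,\\
\varphi,\psi&::=p\mid i\mid\neg\varphi\mid\varphi\wedge\psi\mid
 \tup{\alpha=_e\beta}\mid\tup{\alpha\neq_e\beta},
\end{align*}
where $p\in\mathsf{Prop}$, $i\in\mathsf{Nom}$ and $e\in\mathsf{Eq}$. In
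$\hx(-,*)$ the star is applied only to directions. The \emph{forward} languages
$\hx(\reg)$ and $\hx(*)$ are obtained from these two by omitting the directions
$\da^-$. From now on, $\LL$ is any of these four languages.
\end{definition}

We regard concatenation as associative, and write $\cmp$ for any of the symbols
$=_e$, $\neq_e$. We abbreviate $\epsilon:=[\top]$,
$\tup{\alpha}\varphi:=\tup{\alpha[\varphi]=_{e_0}\alpha[\varphi]}$ for a fixed
$e_0$, $[\alpha]\varphi:=\neg\tup{\alpha}\neg\varphi$, and
$@_i\varphi:=\tup{@_i}\varphi$. Directions, unions and starred paths are called
\emph{basic paths}.

\begin{definition}[Semantics]
A \emph{structure} consists of a non-empty set of points, an equivalence relation
$\sim_e$ for each $e$, a valuation of the propositional symbols, a point
$\mathit{nom}(i)$ for each nominal $i$, and a binary relation $R_\gamma$ for each
basic path $\gamma$ of $\LL$. We put $xR_{@_i}y$ iff $y=\mathit{nom}(i)$;
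$xR_{[\varphi]}y$ iff $x=y$ and $x\models\varphi$; and $xR_{\alpha\beta}y$ iff
$xR_\alpha zR_\beta y$ for some $z$. The nominal $i$ is true only at
$\mathit{nom}(i)$, the propositional clauses are the usual ones, and
\begin{align*}
x\models\tup{\alpha=_e\beta}&\quad\text{iff}\quad
 xR_\alpha y,\ xR_\beta z\text{ and }y\sim_e z\text{ for some }y,z,\\
x\models\tup{\alpha\neq_e\beta}&\quad\text{iff}\quad
 xR_\alpha y,\ xR_\beta z\text{ and }y\not\sim_e z\text{ for some }y,z.
\end{align*}
A \emph{model} is a structure in which $R_{\da^-}=R_\da^{-1}$,
$R_{\alpha\cup\beta}=R_\alpha\cup R_\beta$, and $R_{\alpha^*}$ is the
reflexive-transitive closure of $R_\alpha$. Its \emph{frame} consists of its
points and the relations $R_\da$ and $\sim_e$.
\end{definition}

These are the abstract hybrid data models of~\cite{AF21}. Satisfiability and
validity refer to models, finite or infinite.

\subsection{A Note on Weak Models}

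A set of points is \emph{definable} if it is the truth set of a formula of $\LL$.

\begin{definition}[Weak Models]
A \emph{weak model} is a structure in which every point is named by a nominal
and, whenever the paths involved are in $\LL$:
\begin{enumerate}
\item[(W1)] $R_{\da^-}=R_\da^{-1}$ and $R_{\alpha\cup\beta}=R_\alpha\cup R_\beta$;
\item[(W2)] $R_{\alpha^*}$ is reflexive and contains $R_{\alpha\alpha^*}$;
\item[(W3)] every definable set that is closed under $R_\alpha$ is closed under
$R_{\alpha^*}$.
\end{enumerate}
\end{definition}

We write $x\equiv_\Phi y$ if $x$ and $y$ agree on all formulas in $\Phi$. Suppose
that each letter of a finite alphabet stands for a path. Then a regular
expression $\rho$ over this alphabet has a language $L(\rho)$, and can also be
read as a path, with $\epsilon$ for the empty word and $[\bot]$ for the empty
language.

\begin{lemma}[Chain Lemma]\label{lem:chain}
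Let $\rho,\rho'$ be regular expressions that are paths of $\LL$. In every weak
model the following hold.
\begin{enumerate}
\item If $xR_\rho y$ and $\Phi$ is finite, then there are a word
$\sigma_1\cdots\sigma_n\in L(\rho)$ and points $x=x_0,\dots,x_n\equiv_\Phi y$ such
that, for $1\le m\le n$, some $z\equiv_\Phi x_{m-1}$ and $z'\equiv_\Phi x_m$
satisfy $zR_{\sigma_m}z'$.
\item If $L(\rho)\subseteq L(\rho')$, then $R_\rho\subseteq R_{\rho'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\hat x$ be the $\equiv_\Phi$-class of $x$. For a letter $\sigma$ put
$S_\sigma=\{(\hat z,\hat z')\mid zR_\sigma z'\}$. Extend $S$ to regular
expressions by union, composition and reflexive-transitive closure, so that
$S_\rho=\bigcup_{w\in L(\rho)}S_w$. Item 1 says that $xR_\rho y$ implies
$\hat xS_\rho\hat y$. We use induction on $\rho$, where only the case
$\rho=\tau^*$ needs an argument. The set $\{z\mid\hat xS_{\tau^*}\hat z\}$
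contains $x$, is definable because $\Phi$ is finite, and is closed under
$R_\tau$ by the induction hypothesis. By (W3) it contains $y$.

For item 2, let $xR_\rho y$ and let $j$ name $y$. Take for $\Phi$ the
Fischer--Ladner closure~\cite{FL79} of $\tup{\rho'}j$, with letters treated as
atomic. An induction on $\tau$, using (W1) and (W2), shows that if
$\tup{\tau}\psi\in\Phi$, $\hat zS_\tau\hat z'$ and $z'\models\psi$, then
$z\models\tup{\tau}\psi$. By item 1, $(\hat x,\hat y)\in S_\rho\subseteq
S_{\rho'}$. Hence $x\models\tup{\rho'}j$.
\end{proof}

\section{Axiomatization}\label{sec:ax}

\subsection{The Axiomatic System $\HXP^*$}

Table~\ref{tab:ax} defines $\HXP^*$. Its schemes are instantiated only with
expressions of $\LL$. The first two blocks are the system $\HXP$, with every
basic path treated as a modal symbol; we have made the duality of boxes and
diamonds explicit. The third block has the PDL axioms for union and iteration
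and, if $\LL$ has backward navigation, the axioms of~\cite{AF21} for it. We write
$\vdash\varphi$ if $\varphi$ is a theorem. A set is \emph{consistent} if no finite
conjunction of its members is refutable, and MCS stands for maximal consistent
set.

\begin{table}[t]
\centering\small
\begin{tabular}{ll}
\toprule
\multicolumn{2}{l}{\textbf{Axioms of $\HXP$}, besides the propositional
tautologies}\\
\midrule
\emph{K} & $[\alpha](\varphi\to\psi)\to([\alpha]\varphi\to[\alpha]\psi)$\\
\emph{dual} & $\tup{\alpha}\varphi\lra\neg[\alpha]\neg\varphi$\\
\emph{$@$-self-dual} & $\neg @_i\varphi\lra @_i\neg\varphi$\\
\emph{$@$-intro}, \emph{$@$-refl} & $i\to(\varphi\lra @_i\varphi)$,\qquad $@_ii$\\
\emph{agree} & $\tup{@_j@_i\alpha\cmp\beta}\lra\tup{@_i\alpha\cmp\beta}$\\
\emph{back} & $\tup{\gamma @_i\alpha\cmp\beta}\to\tup{@_i\alpha\cmp\beta}$\\
\emph{comp-neutral} & $\tup{\alpha\beta\cmp\gamma}\lra
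 \tup{\alpha\epsilon\beta\cmp\gamma}$\quad(one of $\alpha,\beta$ may be absent)\\
\emph{comp-dist} & $\tup{\alpha\beta}\varphi\lra\tup{\alpha}\tup{\beta}\varphi$\\
\emph{equal}, \emph{distinct} & $\tup{\epsilon=_e\epsilon}$,\qquad
 $\neg\tup{\epsilon\neq_e\epsilon}$\\
\emph{$@$-data} & $\neg\tup{@_i=_e@_j}\lra\tup{@_i\neq_e@_j}$\\
\emph{$\epsilon$-trans} & $\tup{\epsilon=_e\alpha}\wedge\tup{\epsilon=_e\beta}
 \to\tup{\alpha=_e\beta}$\\
\emph{comm} & $\tup{\alpha\cmp\beta}\lra\tup{\beta\cmp\alpha}$\\
\emph{test} & $\tup{[\varphi]\alpha\cmp\beta}\lra
 \varphi\wedge\tup{\alpha\cmp\beta}$\\
\emph{$@{\cmp}$-dist} & $\tup{@_i\alpha\cmp @_i\beta}\to
 @_i\tup{\alpha\cmp\beta}$\\
\emph{subpath} & $\tup{\alpha\beta\cmp\gamma}\to\tup{\alpha}\top$\\
\emph{comp${\cmp}$-dist} & $\tup{\alpha}\tup{\beta\cmp\gamma}\to
 \tup{\alpha\beta\cmp\alpha\gamma}$\\
\midrule
\multicolumn{2}{l}{\textbf{Rules}, besides modus ponens ($j$ does not occur in
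the conclusion)}\\
\midrule
\emph{Nec} & from $\varphi$ infer $[\alpha]\varphi$\\
\emph{name} & from $@_j\varphi$ infer $\varphi$\\
\emph{paste} & from $@_i\tup{\gamma}j\wedge\tup{@_j\alpha\cmp\beta}\to\theta$
 infer $\tup{@_i\gamma\alpha\cmp\beta}\to\theta$\quad($\gamma$ basic)\\
\midrule
\multicolumn{2}{l}{\textbf{Axioms for basic paths}}\\
\midrule
\emph{union} & $\tup{\alpha\cup\beta}\varphi\lra
 \tup{\alpha}\varphi\vee\tup{\beta}\varphi$\\
\emph{unfold} & $\tup{\alpha^*}\varphi\lra
 \varphi\vee\tup{\alpha}\tup{\alpha^*}\varphi$\\
\emph{ind} & $\varphi\wedge[\alpha^*](\varphi\to[\alpha]\varphi)\to
 [\alpha^*]\varphi$\\
\emph{conv} & $i\to[\db]\tup{\dbb}i$\\
\bottomrule
\end{tabular}
\caption{The system $\HXP^*$.}\label{tab:ax}
\end{table}

\subsection{From Consistent Formulas to Weak Models}

This step follows~\cite{AF21}. An MCS is \emph{named} if it contains a nominal.
It is \emph{pasted} if, whenever it contains $\tup{@_i\gamma\alpha\cmp\beta}$ with
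$\gamma$ basic, it contains $@_i\tup{\gamma}j\wedge\tup{@_j\alpha\cmp\beta}$ for
some $j$.

\begin{lemma}[Lindenbaum Lemma]\label{lem:lind}
Every consistent formula $\varphi$ belongs to a named and pasted MCS.
\end{lemma}

\begin{proof}
We build consistent formulas $\theta_0,\theta_1,\dots$ by adding conjuncts. Put
$\theta_0=\varphi\wedge k$ with $k$ fresh. This is consistent, since
$\vdash k\to\neg\varphi$ would give $\vdash @_k\neg\varphi$ and then
$\vdash\neg\varphi$. At stage $n$, add the $n$-th formula of $\LL$ or its
negation, preserving consistency. If the formula added is
$\tup{@_i\gamma\alpha\cmp\beta}$ with $\gamma$ basic, add also
$@_i\tup{\gamma}j\wedge\tup{@_j\alpha\cmp\beta}$ with $j$ fresh; this preserves
consistency by \emph{paste}. The formulas that provably follow from some
$\theta_n$ form the required set.
\end{proof}

\begin{lemma}[Truth Lemma]\label{lem:truth}
Every named and pasted MCS $\Gamma$ is true at a point of a weak model.
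\end{lemma}

\begin{proof}
Each $\tup{\alpha}$ is a normal diamond, and \emph{comp-dist}, \emph{back} and
\emph{comm} give $\vdash\tup{\alpha}@_i\varphi\to @_i\varphi$. With the axioms for
$@$, this yields the theorems of basic hybrid logic~\cite{BtC06}, including
\emph{bridge}: $\tup{\alpha}j\wedge @_j\varphi\to\tup{\alpha}\varphi$. From
\emph{$@{\cmp}$-dist}, \emph{comp${\cmp}$-dist}, \emph{agree} and \emph{comm} we get
\begin{equation}\label{eq:at}
\vdash\tup{@_i\alpha\cmp @_i\beta}\lra @_i\tup{\alpha\cmp\beta},\qquad
\vdash\tup{@_i\alpha\cmp @_k\beta}\lra @_i\tup{\alpha\cmp @_k\beta}.
\end{equation}
The points are the classes $|i|=\{j\mid @_ij\in\Gamma\}$, and
$\mathit{nom}(i)=|i|$. Put $|i|\models p$ iff $@_ip\in\Gamma$, and
$|i|R_\gamma|j|$ iff $@_i\tup{\gamma}j\in\Gamma$ for basic $\gamma$. Put
$|i|\sim_e|j|$ iff $\tup{@_i=_e@_j}\in\Gamma$, or equivalently
$@_i\tup{\epsilon=_e@_j}\in\Gamma$. By \emph{bridge} and \emph{comm}, the choice
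of representatives does not matter. By \emph{equal}, \emph{comm} and
\emph{$\epsilon$-trans}, each $\sim_e$ is an equivalence relation.

We prove by simultaneous induction on $\varphi$ and $\alpha$ that:
\begin{enumerate}
\item[(a)] $|i|\models\varphi$ iff $@_i\varphi\in\Gamma$;
\item[(b)] for all $\eta,\beta,k$, we have
$\tup{@_i\alpha\eta\cmp @_k\beta}\in\Gamma$ iff
$\tup{@_j\eta\cmp @_k\beta}\in\Gamma$ for some $j$ with $|i|R_\alpha|j|$.
\end{enumerate}
For basic $\alpha$, the left-to-right direction of (b) holds because $\Gamma$ is
pasted. Conversely, \eqref{eq:at} and \emph{bridge} give
$@_i\tup{\alpha}\tup{\eta\cmp @_k\beta}\in\Gamma$. Then
\emph{comp${\cmp}$-dist}, \emph{comm} and \emph{back} give
$@_i\tup{\alpha\eta\cmp @_k\beta}\in\Gamma$, and we apply \eqref{eq:at}. The case
$\alpha=@_l$ follows from \emph{agree}. Tests follow from \eqref{eq:at},
\emph{test} and (a). For a concatenation, use the hypothesis twice.

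In (a), only comparisons need attention. Use \eqref{eq:at}, and apply (b) with
$\eta=\epsilon$ to each side in turn. This shows that
$@_i\tup{\alpha\cmp\beta}\in\Gamma$ iff $\tup{@_j\cmp @_k}\in\Gamma$ for some
$j,k$ with $|i|R_\alpha|j|$ and $|i|R_\beta|k|$. By \emph{$@$-data}, this is the
semantic clause.

By (a), all theorems are true at all points. Instances of \emph{conv},
\emph{union} and \emph{unfold} with nominals give (W1) and (W2), and \emph{ind}
gives (W3). If $k\in\Gamma$, then $\Gamma$ is true at $|k|$ by \emph{$@$-intro}.
\end{proof}

\subsection{Sketches}\label{sec:sketch}

Fix a formula $\varphi$ of $\LL$ that has a nominal as a conjunct. In this
subsection and the next, directions and equality symbols are restricted to those
built from symbols of $\varphi$. We describe labelled graphs from which a model
of $\varphi$ can be read off.

Every path is a regular expression over directions, jumps $@_i$ and tests. We
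build one finite automaton over these letters, with state set $Q$ of size linear
in $\varphi$. It has a final state $f$, and an initial state $s_\alpha$ for each
side $\alpha$ of a comparison in $\varphi$. We place $\alpha$ between $s_\alpha$
and $f$, recursively, as follows. A letter is a transition. A concatenation uses
a new middle state. Both parts of a union are placed between the same states. To
place $\beta^*$ between $p$ and $q$, take a new state $r$ with
$p\tr{\epsilon}r\tr{\epsilon}q$, and place $\beta$ between $r$ and $r$. These
$\epsilon$-transitions read the empty word, and otherwise count as tests that
always succeed.

Let $\pi_{pq}$ be a regular expression for the words leading from $p$ to $q$, and
let $\pi_p=\pi_{pf}$. If stars are applied only to directions, then the only
cycles of the automaton are self-loops, at most one per state, each labelled with
a direction. So in all four cases we can take $\pi_{pq}$ in $\LL$.

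A \emph{type} is a set $t$ of subformulas of $\varphi$ (including those inside
tests) and of symbols $(p\cmp q)$ with $p,q\in Q$. It must respect $\neg$ and
$\wedge$, and contain a subformula $\tup{\alpha\cmp\beta}$ iff it contains
$(s_\alpha\cmp s_\beta)$. The subformulas $\tup{\alpha\cmp\beta}\in t$ are the
\emph{demands} of $t$.

Consider a graph whose directed edges are labelled with modal symbols and whose
nodes $u$ carry types $t(u)$. A \emph{configuration} is a pair $(u,p)$ of a node
and a state. A transition $p\tr{\sigma}q$ gives a \emph{step} from $(u,p)$ to
$(v,q)$ in three cases: $\sigma$ is a direction and an edge leads from $u$ to $v$
in that direction; $\sigma=@_i$ and $i\in t(v)$; or $\sigma=[\psi]$, $u=v$ and
$\psi\in t(u)$. A \emph{run} is a finite sequence of consecutive steps.

The following notions depend on an equality symbol $e$, which we usually leave
implicit. The configuration $(u,p)$ is \emph{live} if $(p=_ep)\in t(u)$, and
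\emph{rigid} if moreover $(p\neq_ep)\notin t(u)$. Intuitively, it reaches at least
one data value in the first case, and exactly one in the second. Live
configurations $(u,p)$ and $(u,q)$ are \emph{twins} if $(p\neq_eq)\notin t(u)$.

\begin{definition}[Sketches]
A \emph{sketch} is a graph as above, together with a set of \emph{links}
$(u,\cmp,v)$ between nodes. Each nominal of $\varphi$ must belong to the type of
exactly one node. These nodes are the \emph{constants}, and $\varphi$ must belong
to the type of one of them. Moreover, for every $e$:
\begin{enumerate}
\item[(S1)] all configurations $(u,f)$ and all twins are rigid;
\item[(S2)] if there is a step from $c$ to a live $c'$, then $c$ is live; if
moreover $c$ is rigid, then so is $c'$.
\end{enumerate}
\end{definition}

For each $e$ we define \emph{arcs} between live configurations. Every step between
live configurations is an arc. In addition, there are arcs in both directions
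between rigid configurations related by a step, between twins, and between $(u,f)$
and $(v,f)$ for every link $(u,=_e,v)$. An arc $c\to c'$ is meant to say that $c$
reaches every value that $c'$ reaches. By (S1) and (S2),
\begin{equation}\label{eq:rigid}
\parbox{0.82\textwidth}{every arc that starts in a rigid configuration ends in a
rigid one and has a reverse arc; all other arcs are steps.}
\end{equation}
A \emph{descendant} of $c$ is a configuration reachable from $c$ by zero or more
arcs.

\begin{definition}[Coherence and Saturation]
A \emph{conflict} for $e$ is either a pair of live configurations $(u,p),(u,q)$
with $(p=_eq)\notin t(u)$, or a pair $(u,f),(v,f)$ with a link $(u,\neq_e,v)$. A
sketch is \emph{coherent} if, for every $e$, no conflict has a common descendant.
It is \emph{saturated} if, for every demand $\tup{\alpha\cmp\beta}$ of every node
$u$, there are a link $(v_1,\cmp,v_2)$, a run from $(u,s_\alpha)$ to $(v_1,f)$,
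and a run from $(u,s_\beta)$ to $(v_2,f)$.
\end{definition}

\begin{lemma}[Model Lemma]\label{lem:model}
If there is a coherent and saturated sketch, then $\varphi$ is satisfiable.
\end{lemma}

\begin{proof}
Take the nodes and edges of the sketch, and interpret the propositional symbols
and nominals of $\varphi$ according to the types. Let $u\sim_ev$ iff $(v,f)$ is a
descendant of $(u,f)$ for $e$. This is an equivalence relation by
\eqref{eq:rigid}. We show by induction that a subformula holds at $u$ iff it is in
$t(u)$. Consider $\tup{\alpha\cmp\beta}$. By the hypothesis for tests, $uR_\alpha
v$ iff there is a run from $(u,s_\alpha)$ to $(v,f)$, and likewise for $\beta$.
All configurations on such runs are live.

If $\tup{\alpha\cmp\beta}\in t(u)$, saturation gives two runs and a link. An
$=_e$-link joins equivalent nodes by definition, and a $\neq_e$-link joins
inequivalent nodes by coherence. Conversely, let $uR_\alpha v_1$ and $uR_\beta
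v_2$. If $v_1\sim_ev_2$, then $(u,s_\alpha)$ and $(u,s_\beta)$ have a common
descendant, so $\tup{\alpha=_e\beta}\in t(u)$. If $\tup{\alpha\neq_e\beta}\notin
t(u)$, then these two configurations are twins, and \eqref{eq:rigid} gives
$v_1\sim_ev_2$.
\end{proof}

Next we show that it is enough to meet the demands for finitely many rounds.

\begin{definition}[Witnesses]
A \emph{witness} for a demand $\tup{\alpha\cmp\beta}$ of $u$ consists of two walks
from $u$, which follow words of $L(\alpha)$ and $L(\beta)$, and a link
$(v_1,\cmp,v_2)$ between their ends. A test $[\psi]$ leaves the walk at its current
node, whose type must contain $\psi$. Every other letter is a \emph{move}. A jump
$@_i$ goes to the constant for $i$. A direction adds an edge, in that direction,
to a constant or to a fresh non-constant node, and goes there.

A sketch has \emph{depth $k$} if it is built as follows. Round $0$ creates the
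constants, with no edges or links. Each of the rounds $1,\dots,k$ adds one witness
for each demand of each node created in the previous round.
\end{definition}

A \emph{certificate} for a sketch is a preorder $\preceq$ on the symbols
$c^{e\downarrow}$ and $c^{e\uparrow}$, where $c$ is a configuration, such that for
every $e$:
\begin{itemize}
\item $c^{e\downarrow}\preceq d^{e\downarrow}$ and
$d^{e\uparrow}\preceq c^{e\uparrow}$ for each arc $c\to d$, and
$c^{e\downarrow}\preceq c^{e\uparrow}$ for each live $c$;
\item $c^{e\downarrow}\not\preceq d^{e\uparrow}$ for each conflict $c,d$.
\end{itemize}
In the least preorder with the first property, $c^{e\downarrow}\preceq
d^{e\uparrow}$ holds iff $c$ and $d$ are live and have a common descendant. So a
sketch is coherent iff it has a certificate.

\begin{lemma}[Gluing Lemma]\label{lem:glue}
Suppose that two certified sketches have the same constants, and that their types
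and certificates agree on their common nodes. Then their union is a sketch, with
a certificate that restricts to the two given ones.
\end{lemma}

\begin{proof}
Every step, arc or conflict of the union is one of the first sketch or one of the
second. Take the transitive closure of the union of the two preorders. Consider a
chain between two symbols of the first sketch, in which the two preorders are used
alternately. Each use of the second preorder is between common symbols, so it is
also a use of the first. Hence the closure restricts to the first preorder, and by
symmetry to the second.
\end{proof}

The \emph{profile} of a node $u$ in a certified sketch is obtained by keeping only
$u$ and the constants, with their types and the restricted certificate. Edges and
links are forgotten, and $u$ is distinguished. Its \emph{base} is the part
concerning the constants. We identify isomorphic profiles. A profile can be written
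in polynomially many bits, so their number $\kappa$ is at most exponential in the
size of $\varphi$.

\begin{definition}[Closed Sets]
Let $P$ be a set of profiles with a common base. A profile is \emph{supported} by
$P$ if, for each demand of its distinguished node $u$, there is a certified sketch
consisting of the constants, $u$, and one witness for this demand, in which $u$ has
the given profile and all nodes have profiles in $P$. The set $P$ is \emph{closed}
if it contains the profiles of all constants and supports all its members.
\end{definition}

\begin{lemma}[Profile Lemma]\label{lem:profile}
If there is a coherent sketch of depth $\kappa$, then there is a closed set. If
there is a closed set, then $\varphi$ is satisfiable.
\end{lemma}

\begin{proof}
Fix a certificate for the sketch, and let $P_m$ be the set of profiles of the nodes
created in rounds $0,\dots,m$. These sets are non-empty and increasing, so
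$P_m=P_{m+1}$ for some $m<\kappa$. The witnesses added up to round $m+1$, with the
restricted certificate, show that $P_m$ is closed.

Given a closed set $P$, start with its base. Use the Gluing Lemma to add a witness
for each demand of each node, round after round. All nodes have profiles in $P$,
and the certificate does not change on the part already built. The union of all
stages is a saturated sketch with a certificate. Apply the Model Lemma.
\end{proof}

\subsection{From Weak Models to Sketches}\label{sec:transfer}

Now let $\varphi$ hold at a point of a weak model $G$. For a given $e$, let
$D_p(x)$ be the set of $\sim_e$-classes of the points $y$ with $xR_{\pi_p}y$. By
item 2 of the Chain Lemma, $R_{\pi_{s_\alpha}}=R_\alpha$, the set $D_f(x)$ consists
of the class of $x$, and
\begin{equation}\label{eq:mono}
D_q(y)\subseteq D_p(x)\quad\text{if $xR_{\pi_{pq}}y$, and in particular if
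$p\tr{\sigma}q$ and $xR_\sigma y$.}
\end{equation}
Formulas can say that $D_p(x)$ is a singleton, or that it meets $D_q(x)$. But there
is no operator for the inclusion $D_q(x)\subseteq D_p(x)$, which we need whenever a
run returns to its starting node. The next lemma deals with this.

A rooted tree has \emph{rank} $0$ if it is a single node. It has rank at most $k+1$
if it consists of finitely many finite paths that start at the root and are
otherwise disjoint, with a tree of rank at most $k$ planted at each of their other
nodes. By induction on $k$, the rank does not increase when we pass to a connected
subgraph, rooted at its topmost node. Hence moving the root to another node raises
the rank by at most one: use the path from the new root to the old one as one of
the paths.

\begin{lemma}[Loop Lemma]\label{lem:loop}
For every $k$ there is a finite set $\Psi_k$ of formulas of $\LL$ with the
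following property, where $\equiv$ stands for $\equiv_{\Psi_k}$. Let $T$ be a tree
of rank at most $k$ with root $u$, in which each edge has an arbitrary orientation
and one modal symbol. Let $g:T\to G$ be such that, for each $\da$-edge $(v,v')$,
there are $y\equiv g(v)$ and $y'\equiv g(v')$ with $yR_\da y'$. Suppose that $T$
has a run without jumps from $(u,p)$ to $(u,q)$, where tests at $v$ are evaluated
at $g(v)$. Then $D_q(z)\subseteq D_p(z)$ for all $e$ and all $z\equiv g(u)$.
\end{lemma}

\begin{proof}
In all cases, $\Psi_k$ contains the formulas tested by the automaton.

\smallskip\noindent\emph{Case 1: $\LL$ is a forward language.}
A run that crosses an edge of $T$ cannot return. So the run consists of tests,
which succeed at $z$, and \eqref{eq:mono} applies.

\smallskip\noindent\emph{Case 2: $\LL=\hx(-,*)$.}
Reachability is a partial order $\le$ on $Q$. For $p\le q$ we define
$\Lambda_{pq}$ by recursion on the size of the interval from $p$ to $q$. Let
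$\Lambda_{pp}=\top$. For $p<q$ let
\[
\theta_{pq}=\bigvee_{p\tr{[\psi]}q}\psi\ \vee\
\bigvee_{p<r<q}(\Lambda_{pr}\wedge\Lambda_{rq})\ \vee\
\bigvee\tup{\db}\Lambda_{p'q'},
\]
where the last disjunction is over all $p\tr{\db}p'\le q'\tr{\dbb}q$ with
$(p',q')\neq(p,q)$. If $p$ has a self-loop $\db$ and $q$ has the self-loop $\dbb$,
put $\Lambda_{pq}=\tup{\db^*}\theta_{pq}$. Otherwise put
$\Lambda_{pq}=\theta_{pq}$. Add all the $\Lambda_{pq}$ to $\Psi_k$.

First, $z\models\Lambda_{pq}$ implies $zR_{\pi_{pq}}z$. This follows by induction
from item 2 of the Chain Lemma, once we know that $zR_{\db^*}z'$ implies
$z'R_{\dbb^*}z$. For the latter, let $j$ name $z$ and apply (W3) to the truth set
of $\tup{\dbb^*}j$, which contains $z$ and is closed under $R_\db$.

Second, a run from $(v,p)$ to $(v,q)$ implies $g(v)\models\Lambda_{pq}$, for any
node $v$. We use induction on its length, and may assume $p<q$. A single test is
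covered by the first disjunction. If the run has an intermediate configuration
$(v,r)$, apply the hypothesis to both parts; this gives $\Lambda_{pq}$ directly if
$r\in\{p,q\}$, and through the second disjunction otherwise. In the remaining
case, the run goes by $p\tr{\db}p'$ to a neighbour $v'$, continues to some
$(v',q')$, and returns by $q'\tr{\dbb}q$. Take $y\equiv g(v)$ and $y'\equiv g(v')$
with $yR_\db y'$. By the hypothesis, $y\models\tup{\db}\Lambda_{p'q'}$. Thus
$y\models\Lambda_{pq}$, by (W2) if $(p',q')=(p,q)$ and by the third disjunction
otherwise. Hence $g(v)\models\Lambda_{pq}$. The two facts and \eqref{eq:mono} give
the claim.

\smallskip\noindent\emph{Case 3: $\LL=\hx(-,\reg)$.}
By recursion on $k$ we define $\Psi_k$, and preorders $\lambda_k(z)$ on $Q$ that
depend only on the $\equiv_{\Psi_k}$-class of $z$, such that:
\begin{enumerate}
\item[(a)] if $(p,q)\in\lambda_k(z)$, then $D_q(z)\subseteq D_p(z)$ for all $e$;
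\item[(b)] under the hypotheses of the lemma, $(p,q)\in\lambda_k(g(u))$.
\end{enumerate}
Let $\lambda_0(z)$ be generated by the test transitions that succeed at $z$. Given
$\lambda_k$, consider the letters $(\db,X)$ with $X\subseteq Q^2$. Such a letter
stands for the path $\db[\chi]$, where $\chi$ defines $\{z\mid\lambda_k(z)=X\}$.
For words over these letters, let $E$ of the empty word be $\emptyset$, and let
\[
E\bigl((\db,X)w\bigr)=\bigl\{(p,q)\bigm| p\tr{\db}p',\
(p',q')\in(X\cup E(w))^*,\ q'\tr{\dbb}q\text{ for some }p',q'\bigr\}.
\]
A finite automaton reading from right to left computes $E$. So for each
$Y\subseteq Q^2$ there is a regular expression $\rho_Y$ for $\{w\mid E(w)=Y\}$. Let
$\Psi_{k+1}$ consist of $\Psi_k$ and all formulas $\tup{\rho_Y}\top$. Let
$\lambda_{k+1}(z)$ be generated by $\lambda_0(z)$ and all $Y$ with
$z\models\tup{\rho_Y}\top$.

To prove (a), fix a class $d$ of $\sim_e$ and put $I(x)=\{q\mid d\in D_q(x)\}$. This
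set is determined by the finitely many formulas $\tup{\pi_q=_e@_j}$, where $j$
names a member of $d$. Say that a set $I\subseteq Q$ \emph{respects} $X$ if
$(p,q)\in X$ and $q\in I$ imply $p\in I$. It suffices to show that $I(z)$ respects
$Y$ whenever $z\models\tup{\rho_Y}\top$. The Chain Lemma, for these formulas, gives
a word $\sigma_1\cdots\sigma_n\in L(\rho_Y)$ and points $z=x_0,\dots,x_n$. We show
by downward induction that $I(x_m)$ respects $E(\sigma_{m+1}\cdots\sigma_n)$; this
is trivial for $m=n$. Let $\sigma_m=(\db,X)$. There are $y,y'$ with $yR_\db y'$,
$I(y)=I(x_{m-1})$, $I(y')=I(x_m)$ and $\lambda_k(y')=X$. By the two induction
hypotheses, $I(y')$ respects $(X\cup E(\sigma_{m+1}\cdots\sigma_n))^*$. Applying
\eqref{eq:mono} to $y'R_{\dbb}y$ and to $yR_\db y'$, we see that $I(y)$ respects
$E(\sigma_m\cdots\sigma_n)$.

To prove (b), let $u=u_0,\dots,u_n$ be one of the paths that make up $T$. Let
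$\db_m$ be the direction from $u_{m-1}$ to $u_m$, and put
$\sigma_m=(\db_m,\lambda_k(g(u_m)))$ and $Y_m=E(\sigma_{m+1}\cdots\sigma_n)$. By (b)
for $k$, the preorder $\lambda_k(g(u_m))$ accounts for all runs from $u_m$ to $u_m$
inside the tree planted there. So, by downward induction, $Y_m$ contains the first
and last state of every run that leaves $u_m$ for $u_{m+1}$ and stops on its first
return.

Also by downward induction, $g(u_m)\models\tup{\rho_{Y_m}}\top$. For $m=n$, the
empty word is in $L(\rho_{Y_n})$. For the step, take $y\equiv g(u_{m-1})$ and
$y'\equiv g(u_m)$ with $yR_{\db_m}y'$. Then $y\models\tup{\sigma_m\rho_{Y_m}}\top$
and $L(\sigma_m\rho_{Y_m})\subseteq L(\rho_{Y_{m-1}})$, so item 2 of the Chain
Lemma applies. Thus $Y_0\subseteq\lambda_{k+1}(g(u))$. A run from $u$ to $u$
consists of tests and of such excursions into the paths of $T$, so (b) follows.
\end{proof}

\paragraph{The Construction.}
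Fix $k$. Let $\Phi$ consist of the subformulas of $\varphi$, the set $\Psi_{k+1}$,
and the formulas
\[
\tup{\pi_p\cmp\pi_q},\qquad\tup{\pi_p=_e@_i\pi_q},\qquad\tup{\pi_{pq}}i,\qquad
[\pi_q]\tup{\epsilon=_e@_i\pi_p},
\]
for $p,q\in Q$ and $i,e$ in $\varphi$. We build a sketch $N$ of depth $k$ and a
map $g:N\to G$. The type of $u$ consists of the subformulas true at $g(u)$ and the
symbols $(p\cmp q)$ with $g(u)\models\tup{\pi_p\cmp\pi_q}$. The constants are the
points named by nominals of $\varphi$, and $g$ is the identity on them.

To build the witness $W$ for a demand $\tup{\alpha\cmp\beta}$ of $u$, choose
$y_1,y_2$ with $g(u)R_\alpha y_1$ and $g(u)R_\beta y_2$ that satisfy the
comparison. Let $j_1,j_2$ name them. Let $\Phi_W$ consist of $\Phi$, $j_1$, $j_2$
and all formulas $\tup{\pi_p=_e@_{j_1}}$. Apply item 1 of the Chain Lemma, with
$\Phi_W$, to $g(u)R_\alpha y_1$ and to $g(u)R_\beta y_2$. The two walks follow the
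resulting words. A move that reaches the point $x_m$ of a chain goes to $x_m$
itself if this is a constant, and otherwise to a fresh node $v$ with $g(v)=x_m$.

Since $j_1,j_2\in\Phi_W$, the ends of the walks satisfy $g(v_1)=y_1$ and
$g(v_2)=y_2$. Each move $\sigma$ of $W$, from $v$ to $v'$, is \emph{realized} by
points
\begin{equation}\label{eq:real}
y\equiv_{\Phi_W}g(v)\quad\text{and}\quad y'\equiv_{\Phi_W}g(v')
\quad\text{with}\quad yR_\sigma y'.
\end{equation}
Consequently every step of $N$ is realized in the same way, with $\equiv_\Phi$ in
place of $\equiv_{\Phi_W}$. For any $y\equiv_\Phi g(v)$, the configuration $(v,p)$
is live iff $D_p(y)\neq\emptyset$, and rigid iff $D_p(y)$ is a singleton. Twins have
the same singleton. This gives (S1), and \eqref{eq:mono} gives (S2). So $N$ is a
sketch.

\begin{lemma}[Run Lemma]\label{lem:run}
Suppose that $N$ has a run from $(u,p)$ to $(v,q)$. Let $z\equiv_\Phi g(u)$ and
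$z'\equiv_\Phi g(v)$. If $u$ or $v$ is a constant, or if $u=v$ and $z=z'$, then
$D_q(z')\subseteq D_p(z)$.
\end{lemma}

\begin{proof}
Let $v$ be the constant for $i$, so that $z'=g(v)$. Since steps are realized,
backward induction along the run shows that $g(w)\models\tup{\pi_{rq}}i$ for each
of its configurations $(w,r)$. Hence $zR_{\pi_{pq}}z'$, and \eqref{eq:mono} applies.

Let $u$ be the constant for $i$, so that $z=g(u)$. The formula
$[\pi_r]\tup{\epsilon=_e@_i\pi_p}\in\Phi$ holds at $x$ iff $D_r(x)\subseteq D_p(z)$.
By \eqref{eq:mono} and forward induction, it holds at $g(w)$ for each configuration
$(w,r)$ of the run. Hence $D_q(z')\subseteq D_p(z)$.

Finally, let $u=v$ and $z=z'$. If the run visits a constant, combine the two cases
above. Otherwise it has no jumps, and it stays in one component of the graph
obtained by deleting the constants from $N$ (links are not edges). By construction,
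this component is a tree of rank at most $k$ when rooted at its oldest node. Rooted
at $u$, it has rank at most $k+1$, and the Loop Lemma applies.
\end{proof}

\begin{lemma}[Coherence Lemma]\label{lem:coh}
The sketch $N$ is coherent.
\end{lemma}

\begin{proof}
Fix $e$. We cover the live configurations by a tree of \emph{bags}, and interpret
each bag in $G$.

There is a root bag, which counts as a \emph{node bag} and is the \emph{home} of
every constant. Each move of a witness $W$, from $v$ to $v'$, contributes a
\emph{move bag} with the live configurations at $v$ and $v'$, and below it a node
bag with those at $v'$. If $v'$ is fresh, this node bag is its home. The move bag
hangs from the node bag of the preceding move of the walk. For a first move, it
hangs from the home of the node where $W$ starts. We add the live configurations at
constants to every bag. Finally, call $(v_1,f)$ the \emph{anchor} of $W$, where
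$v_1$ is the end of its first walk. We add the anchor to all bags contributed by
$W$, and to the home of the node where $W$ starts. The bags that contain any given
configuration form a subtree.

Each arc gets an \emph{owner}, a bag that contains both its ends. Arcs coming from
an edge are owned by the bag of a move that added this edge. Arcs coming from a
test, a jump or twins at $v$ are owned by the home of $v$. Both ends of the link of
$W$ lie in the last node bag of its second walk, or in the home of its starting
node if this walk has no moves. This bag owns the arcs coming from the link.

For a node bag $B$ put $\delta_B(v,p)=D_p(g(v))$. For a move bag do the same, but
use the points $y,y'$ of \eqref{eq:real} for the two ends of the move. Each
$\delta_B(c)$ is non-empty, and it is a singleton iff $c$ is rigid. We have:
\begin{enumerate}
\item[(B1)] If $B$ owns $c\to c'$, then $\delta_B(c)\supseteq\delta_B(c')$.
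\item[(B2)] If $B,B'$ are adjacent and $c,c'\in B\cap B'$, then $\delta_B(c)$ meets
$\delta_B(c')$ iff $\delta_{B'}(c)$ meets $\delta_{B'}(c')$.
\item[(B3)] If $B,B'$ are adjacent, $c,c'\in B\cap B'$, and $c'$ is a non-rigid
descendant of $c$, then $\delta_B(c)\supseteq\delta_B(c')$.
\end{enumerate}
For steps, (B1) is \eqref{eq:mono}. For the other arcs, both sides are the same
singleton.

For (B2) and (B3), one of the two bags is a move bag of some witness $W$, and the
other is a node bag for an end $v$ of this move. Their intersection consists of the
live configurations at $v$, those at constants, and the anchor of $W$. The constants
and the anchor have the same interpretation in both bags, because $\Phi_W$ has
nominals for the corresponding points. The node $v$ is interpreted by two
$\equiv_{\Phi_W}$-equivalent points. So (B2) holds because $\Phi_W$ contains the
formulas $\tup{\pi_p=_e\pi_q}$, $\tup{\pi_p=_e@_i\pi_q}$ and
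$\tup{\pi_p=_e@_{j_1}}$. In (B3), \eqref{eq:rigid} shows that the path from $c$ to
$c'$ is a run of non-rigid configurations. Thus neither end is the anchor, and the
Run Lemma applies.

\smallskip\noindent\emph{Claim. If $c,c'\in B$ have a common descendant, then
$\delta_B(c)$ meets $\delta_B(c')$.}
\smallskip

Take paths of arcs from $c$ and from $c'$ to the same configuration $h$. We use
induction on the size of the least subtree that contains $B$ and the owners of all
these arcs. Cut both paths at every configuration that lies in $B$.

Consider a piece that goes from $d\in B$ to $d'\in B$. We show that
$\delta_B(d)\supseteq\delta_B(d')$. If the piece is a single arc owned by $B$, use
(B1). Otherwise, the owners of its arcs all lie in one component of the tree with
$B$ removed, because consecutive arcs share a configuration outside $B$. Let $B'$ be
the neighbour of $B$ in this component. Then $d,d'\in B\cap B'$. If $d'$ is not
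rigid, use (B3). If $d'$ is rigid, apply the induction hypothesis to $B'$, the piece,
and the empty path at $d'$. With (B2), it shows that $\delta_B(d)$ meets the
singleton $\delta_B(d')$, and hence contains it.

Now let $d$ and $d'$ be the last configurations in $B$ on the two paths. We have
shown that $\delta_B(c)\supseteq\delta_B(d)$ and
$\delta_B(c')\supseteq\delta_B(d')$. If $h\in B$, then $d=d'=h$ and we are done.
Otherwise, the owners of both final pieces lie in the component where $h$ occurs.
Let $B'$ be the neighbour of $B$ in this component. Then $d,d'\in B\cap B'$, and the
induction hypothesis for $B'$ and (B2) show that $\delta_B(d)$ meets $\delta_B(d')$.
This proves the claim.

\smallskip
Every conflict lies in a node bag. There its two members are interpreted by
disjoint sets, by the definition of the types or by the choice of $y_1,y_2$. So they
have no common descendant.
\end{proof}

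\subsection{Soundness and Completeness}

\begin{proposition}\label{prop:transfer}
Every formula of $\LL$ that holds at a point of a weak model is satisfiable.
\end{proposition}

\begin{proof}
Add a name of the point as a conjunct, and call the result $\varphi$. The Coherence
Lemma, with $k=\kappa$, gives a coherent sketch of depth $\kappa$. Apply the Profile
Lemma.
\end{proof}

\begin{theorem}[Soundness and Completeness]\label{th:complete}
Let $\LL$ be any of the languages $\hx(*)$, $\hx(-,*)$, $\hx(\reg)$ and
$\hx(-,\reg)$. A formula of $\LL$ is valid in all models if and only if it has a
derivation in $\HXP^*$ that uses only formulas of $\LL$.
\end{theorem}

\begin{proof}
The axioms are valid by inspection. The rules preserve validity; for \emph{name} and
\emph{paste}, reinterpret $j$ as the point of evaluation and as a suitable
$\gamma$-successor of $\mathit{nom}(i)$, respectively. Conversely, if
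$\not\vdash\psi$, then $\neg\psi$ holds in a weak model by Lemmas~\ref{lem:lind}
and~\ref{lem:truth}. It is satisfiable by Proposition~\ref{prop:transfer}.
\end{proof}

The theorem also covers path inclusions, since $R_\alpha\subseteq R_\beta$ holds in
all models iff $\tup{\alpha}j\to\tup{\beta}j$ is valid for a fresh $j$. When stars
apply only to directions, union may be treated as an abbreviation, as
in~\cite{AF21}. Indeed, adding union to a weak model then creates no new definable
sets.

\subsection{Extended Axiomatic Systems}

No finitary system is strongly complete for $\LL$, since the set
$\{\tup{\da^*}p\}\cup\{\neg\tup{\da^n}p\mid n\ge0\}$ shows that compactness fails.
Here $\alpha^0=\epsilon$ and $\alpha^{n+1}=\alpha\alpha^n$. One infinitary rule is
enough to recover the general theorem of~\cite{AF21}.

A \emph{saturation condition} is a formula $\chi(\bar\imath;\bar\jmath)$ of $\LL$
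without propositional symbols, whose nominals are divided into two lists. A frame
satisfies it if, for every point $x$ and all values of $\bar\imath$, some values of
$\bar\jmath$ make $\chi$ true at $x$. A \emph{pure axiom} is the case where
$\bar\jmath$ is empty.

Let $\Pi$ be a set of saturation conditions, and $\Gamma$ a set of formulas. By
enlarging $\mathsf{Nom}$, we assume that infinitely many nominals do not occur in
$\Gamma$. Write $\Gamma\vdash^\omega_\Pi\varphi$ if $\varphi$ belongs to the least
set that contains $\Gamma$ and the theorems of $\HXP^*$, and is closed under modus
ponens and the following rules:
\begin{enumerate}
\item \emph{paste}, and the rule that infers $\theta$ from $j\to\theta$, in both
cases with $j$ occurring neither in $\Gamma$ nor in the conclusion;
\item from $@_k\chi(\bar k;\bar l)\to\theta$ infer $\theta$, where $\chi\in\Pi$ and
$\bar l$ are distinct nominals not occurring in $\Gamma,\theta,k,\bar k$;
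\item from $@_i\tup{\alpha^n}j\to\theta$ for all $n\ge0$ infer
$@_i\tup{\alpha^*}j\to\theta$.
\end{enumerate}

\begin{theorem}[Strong Completeness]\label{th:omega}
$\Gamma\vdash^\omega_\Pi\varphi$ if and only if $\varphi$ holds wherever $\Gamma$
holds, in all models whose frames satisfy $\Pi$.
\end{theorem}

\begin{proof}
Soundness follows by induction, reinterpreting the fresh nominals in rules 1 and 2.
Suppose $\Gamma\not\vdash^\omega_\Pi\varphi$. Repeat the proof of
Lemma~\ref{lem:lind} for $\neg\varphi$, now keeping
$\Gamma\not\vdash^\omega_\Pi\neg\theta_n$ at each stage. Interleave two further
countable families of tasks. For all $\chi\in\Pi$, $k$ and $\bar k$, add
$@_k\chi(\bar k;\bar l)$ with fresh $\bar l$, which is possible by rule 2. Whenever
$@_i\tup{\alpha^*}j$ is added, add some $@_i\tup{\alpha^m}j$, which is possible by
rule 3. We obtain a named and pasted MCS that contains $\Gamma$ and $\neg\varphi$.
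By the Truth Lemma it holds in a weak model. The second family of tasks and (W2)
make this a model. As all points are named, the first family makes its frame
satisfy $\Pi$.
\end{proof}

\section{Hybrid XPath with Iteration on Trees}\label{sec:trees}

As in~\cite[Section~4]{AF21}, we now use one modal symbol $\da$ and one equality
symbol. Let $\ct$ be the class of models in which $R_\da$ is the child relation of
a rooted tree, finite or infinite.

\subsection{Failure of Finitary Completeness}

In a tree, two nominals determine a finite path, and a jump to its beginning lets
each node compare its data with earlier nodes. This is enough to simulate counters.

A \emph{counter machine} has finitely many transitions $(s,o,s')$, where $s,s'$ are
states and $o$ is $\mathit{inc}_c$, $\mathit{dec}_c$ or $\mathit{zero}_c$, for
$c\in\{1,2\}$. Counters hold natural numbers. The machine \emph{accepts} if a
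non-empty computation leads from its initial state to its final state, with both
counters zero at the start and at the end. Acceptance is
$\Sigma^0_1$-complete~\cite{Min67}.

\begin{proposition}\label{prop:minsky}
From a counter machine $A$ one can compute a formula $\varphi_A$ of $\hx(*)$, with
two nominals, that is satisfiable in $\ct$ iff $A$ accepts. If $A$ accepts, then
$\varphi_A$ has a model that is a finite path.
\end{proposition}

\begin{proof}
Use the transitions of $A$ as propositional symbols. Let $\mathit{inc}_c$,
$\mathit{dec}_c$ and $\mathit{zero}_c$ stand for the disjunctions of the transitions
with these operations. Let $\mathit{Init}$ and $\mathit{Fin}$ be the disjunctions of
those that leave the initial state and of those that enter the final state. Put
\[
\varphi_A=i\wedge\tup{\da^*}j\wedge\mathit{Init}\wedge @_j\mathit{Fin}
\wedge[\da^*]\psi.
\]
The formula $\psi$ says that exactly one transition holds if $\tup{\da^*}j$ holds,
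and none otherwise. It has the conjunct $\tau\to[\da]\neg\tau'$ whenever the target
of $\tau$ differs from the source of $\tau'$. For $c=1,2$ it also has the conjuncts
\begin{align}
&(\mathit{inc}_c\to\neg\tup{\epsilon=\da\da^*[\mathit{inc}_c]})\wedge
 (\mathit{dec}_c\to\neg\tup{\epsilon=\da\da^*[\mathit{dec}_c]}),\label{eq:m1}\\
&(\mathit{inc}_c\to\tup{\epsilon=\da^*[\mathit{dec}_c]})\wedge
 (\mathit{dec}_c\to\tup{\epsilon=@_i\da^*[\mathit{inc}_c]}),\label{eq:m2}\\
&\mathit{inc}_c\to
 \neg\tup{\epsilon=\da^*[\mathit{zero}_c]\da^*[\mathit{dec}_c]}.\label{eq:m3}
\end{align}
Let $\varphi_A$ hold in a tree. Among the nodes reachable from $i$, those that carry
a transition form the path from $i$ to $j$. They spell a sequence of consecutive
transitions from the initial to the final state. By \eqref{eq:m1} and \eqref{eq:m2},
equality of data is a bijection between the increments and the decrements of $c$,
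and each increment precedes its partner. So the value of $c$ at any moment is the
number of pairs that have started but not ended. It is never negative, and it is zero
at the end. By \eqref{eq:m3} it is zero at each test of $c$. Hence $A$ accepts.

Conversely, write an accepting computation along a path from $i$ to $j$. Pair the
$n$-th increment of each counter with its $n$-th decrement. Give a separate data
value to each pair and to each remaining node. Then $\varphi_A$ holds.
\end{proof}

\begin{theorem}\label{th:trees}
For each of the four languages, validity over $\ct$ and validity over finite trees
are $\Pi^0_1$-hard. Hence no system with a recursively enumerable set of theorems is
sound and weakly complete for either class. For the two forward languages, validity
over $\ct$ is $\Pi^0_1$-complete.
\end{theorem}

\begin{proof}
Hardness is Proposition~\ref{prop:minsky}. It remains to enumerate the forward
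formulas $\varphi$ that are satisfiable in $\ct$. Let $S$ be a finite tree with root
$r$, whose nodes are nominals not in $\varphi$. Choose a node $s_0$, and a node $s(i)$
for each nominal $i$ of $\varphi$. Let $\chi_S$ be the conjunction of $@_{s_0}\varphi$,
all $@_is(i)$, the formula $@_r[\da^*]\neg\tup{\da}r$, and
\[
@_s\tup{\da}s'\wedge @_r[\da^*](\tup{\da}s'\to s)
\]
for each edge $(s,s')$ of $S$. If $\varphi$ holds in a tree, then some $\chi_S$ is
satisfiable: let $S$ name the point of evaluation, the points named in $\varphi$, and
their ancestors.

Conversely, unravel a model of $\chi_S$ from $r$, copying labels and data. By
induction on depth in $S$, exactly one path leads from $r$ to each $s\in S$. So each
nominal of $\chi_S$ has exactly one copy. The projection onto the original model
preserves data and lifts forward paths, and thus preserves the truth of $\varphi$.
Therefore $\varphi$ is satisfiable in $\ct$ iff some $\chi_S$ is satisfiable. For each
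$\chi_S$ this is decidable by Theorem~\ref{th:exp} below.
\end{proof}

\subsection{Pure Axioms for Trees}

Let $\Pi_{forest}$ consist of the two pure axioms
\[
\neg @_i\tup{\da\da^*}i\qquad\text{and}\qquad
@_j\tup{\da}i\wedge @_k\tup{\da}i\to @_jk.
\]
They say that there are no cycles and that each point has at most one predecessor.
In such a frame there is at most one path from $i$ to $j$. This is the only property
of trees used in Proposition~\ref{prop:minsky}. So the infinitary rule in
Theorem~\ref{th:omega} cannot be avoided, even for weak completeness.

\begin{corollary}\label{cor:nopure}
The set of formulas of $\hx(*)$ that are valid on the frames of $\Pi_{forest}$ is not
recursively enumerable.
\end{corollary}

With the infinitary rule, on the other hand, these two axioms suffice for trees.

\begin{corollary}
A formula $\varphi$ of a forward language is valid over $\ct$ iff
$\vdash^\omega_{\Pi_{forest}}\varphi$.
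\end{corollary}

\begin{proof}
Trees satisfy $\Pi_{forest}$. If $\varphi$ is not derivable, Theorem~\ref{th:omega}
gives a countermodel on a frame of $\Pi_{forest}$. Keep the points reachable from the
point of evaluation or from a point named in $\varphi$. They form finitely many
disjoint rooted trees. As in~\cite{AF21}, join these under a new root. The root cannot
be reached, so $\varphi$ is still false.
\end{proof}

\section{Decidability via Elimination of Profiles}\label{sec:dec}

We return to the class of all models, with any number of modal and equality symbols.
Let $\varphi$ be as in Section~\ref{sec:sketch}.

\begin{lemma}\label{lem:support}
Whether a set $P$ of profiles supports one of its members can be decided in time
exponential in the size of $\varphi$.
\end{lemma}

\begin{proof}
For a demand $\tup{\alpha\cmp\beta}$ of $u$, we guess a witness by following the
automaton from $s_\alpha$ to $f$, and then from $s_\beta$ to $f$. We remember the
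current walk, the current state, and a \emph{window}. The window consists of the
constants, $u$, and the current ends of the two walks, with their types and a
certificate. Initially it is the given profile.

Tests are checked against the current type. At a move to a fresh node, we guess its
type and a preorder on the enlarged window that restricts to the old one. At every
move, we check that the window, with the new edge if there is one, is a certified
sketch and that the target has a profile in $P$. Then we forget the previous end, unless
it is still needed in the window. Finally we check that the window is a certified sketch
with the link added.

A certified witness gives such a computation by restriction. Conversely, the Gluing
Lemma assembles the successive windows of a computation into a certified witness.
Windows have polynomial size, so this is a reachability problem in a graph of
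exponential size.
\end{proof}

\begin{theorem}\label{th:exp}
Satisfiability is \Exp-complete for each of the four languages, and for the star-free
language $\hx(-)$.
\end{theorem}

\begin{proof}
Add a fresh nominal to the input as a conjunct, and call the result $\varphi$. Any model
becomes a weak model once all its points are given names; Lemma~\ref{lem:chain} and
Sections~\ref{sec:sketch} and~\ref{sec:transfer} do not use the countability of
$\mathsf{Nom}$. So, by Lemmas~\ref{lem:coh} and~\ref{lem:profile}, $\varphi$ is
satisfiable iff there is a closed set.

For each base, start with all profiles over it, and repeatedly delete those that the
current set does not support. Support is monotone in the set, so no member of a closed
set is deleted. Hence a closed set with this base exists iff the profiles of the
constants survive. There are exponentially many bases and profiles, so the procedure
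takes exponential time by Lemma~\ref{lem:support}. Note that it never computes the
expressions $\pi_{pq}$ or the sets $\Psi_k$.

For the lower bounds, satisfiability is \Exp-hard for the modal logic of $\tup{\da}$ and
$\tup{\da^*}$~\cite{FL79}, and for tense logic with nominals~\cite{ABM99}. Both embed in
linear size, by writing a diamond $\tup{\alpha}\psi$ as $\tup{\alpha[\psi]@_i=_e@_i}$.
\end{proof}

\section{Discussion}\label{sec:final}

Over arbitrary data models, the interaction of iteration with data tests needs no
axioms of its own: those of $\HXP$ and of PDL suffice. Satisfiability is no harder than
for PDL. Over trees, two nominals and the descendant axis already rule out every finitary
axiomatization. Both axiomatization problems of~\cite{AF21} for $\hx(*)$ are thereby
settled.

Our positive results concern possibly infinite models, and the formula in the
introduction shows that validity over \emph{finite} data graphs is a different notion.
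We do not know whether it is decidable or finitely axiomatizable. The related finite
satisfiability problem for PDL with loops is open as well, although Bednarczyk and
Swoboda~\cite{BS26} have recently solved it for a substantial fragment. It would be
interesting to see whether their way of folding cactus models can be applied to
sketches.

\end{document}
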